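\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Joint fluctuations of fields and of their conjugate variables\\
-- Exact thermodynamic inequalities with an optimal quantum correction --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant inequalities which link the fluctuations of $n$ intensive parameters (temperature, field components) with those of their extensive conjugates are strengthened. No Gaussian approximation is made, and both the excitation spectrum and the measurement are arbitrary. The known lower bound $(kT)^{2n}$ is multiplied by $\prod_j\Lambda(t_j)^2$, where $\Lambda(t)=(1+\sqrt{2/3}\,t)(t^{-1}\artanh t)^2$ and the numbers $t_j\in[0,1)$ compare the mean commutators of the extensive variables with their correlations. The constant $\sqrt{2/3}$ is the best possible. A second inequality improves in the same way the bound given by the static susceptibilities. The optimal bound for a pair of variables is shown to be set by systems of at most five independent modes, and the second inequality always comes within a factor $6/5$ of it. The results are applied to a magnetizable continuum and to a sphere in a permeable environment.

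\medskip\noindent PACS numbers: 05.30.-d, 05.40.-a, 05.70.-a, 03.65.Ta
\end{abstract}

\maketitle

\section{INTRODUCTION}

Dumitru and Boer \cite{DB} described the fluctuations of a system placed in a field by a phenomenological Gaussian distribution. From the positivity of the correlation matrix they obtained a class of determinant inequalities. Its simplest members resemble the Heisenberg relations: the dispersions of an intensive parameter $\Phi$ and of its extensive conjugate $X$ have a product of at least $k^2T^2$. Non-Gaussian moments were treated afterwards in \cite{BD}.

Such relations become exact when $\delta\Phi$ is understood as the error made in reading $\Phi$ from the system \cite{Man,UvL}. In this sense they have been extended to quantum systems, first for one parameter \cite{MA,GP,Ab} and recently in matrix form \cite{Cao,Ped}. For $n$ parameters the matrix form gives
\begin{equation}
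\det\langle\delta\Phi_a\,\delta\Phi_b\rangle\;\det C\ \ge\ (kT)^{2n},
\label{old}
\end{equation}
where $C$ is the correlation matrix of the $X_a$. Meng and Shi \cite{MS} showed that the dispersion of $X$ can be replaced by a smaller quantity, $kT$ times the susceptibility. The same holds for matrices, by the ordering of monotone metrics \cite{Petz}.

These bounds ignore the commutators between the $X_a$, although the components of a magnetization, for example, do not commute. The closest result which includes them is due to Chen \cite{Chen}. For two variables in a collisional transport model he found an additional factor $u\coth u+u$, and he pointed out that its linear term is the price of the joint measurement. That factor is obtained under either of two hypotheses. One is that the two variables precess at a single frequency $\omega_0$, with $u=\hbar\omega_0/2kT$. The other is that the apparatus reproduces their mean values in every state. The first hypothesis fails for most interacting systems, and the second excludes the best ways of reading a field.

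Here we remove both hypotheses and treat any number of variables. The main result is
\begin{equation}
\det\langle\delta\Phi_a\,\delta\Phi_b\rangle\;\det C\ \ge\ (kT)^{2n}\prod_j
\left[\Big(1+\sqrt{\tfrac23}\;t_j\Big)\Big(\frac{\artanh t_j}{t_j}\Big)^{2}\right]^2 ,
\label{new}
\end{equation}
where $\pm it_j$ are the eigenvalues of $C^{-1}\Omega$ and $\Omega_{ab}=\langle[X_a,X_b]\rangle/2i$. The single-frequency case suggests the coefficient $1$ in place of $\sqrt{2/3}$. We show that any coefficient larger than $\sqrt{2/3}$ makes the inequality false.

Section II reduces the problem to certain spectral sums, by a Cram\'er--Rao inequality of Yamagata \cite{Yam}. Section III bounds these sums in terms of static quantities and evaluates them for independent modes. The use of convexity for such a purpose goes back to Falk and Bruch \cite{FB} and Roepstorff \cite{Roe}; Huo \cite{Huo} has recently applied it to the Fisher information of a single unitary generator. Section IV gives the inequalities, their optimality and their magnetic applications.

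\section{GENERAL THEORETICAL FRAMEWORK}

Let $\rho=\sum_m p_m|m\rangle\langle m|$, with all $p_m>0$, be an equilibrium state at temperature $T$. A change $\delta\Phi_a$ of the fields adds $-\sum_a\delta\Phi_aX_a$ to the Hamiltonian, and the state becomes
\begin{equation}
\rho_\theta\propto\exp\Big(\ln\rho+\sum_{a=1}^n\theta_aX_a\Big),\qquad \theta_a=\frac{\delta\Phi_a}{kT}.
\label{state}
\end{equation}
To first order a change of temperature has the same form, with $\Phi=T$ and $X=S=-k\ln\rho$. All means and derivatives below are taken at $\theta=0$.

We suppose that the operators $\delta X_a=X_a-\langle X_a\rangle$ are linearly independent. The correlations $C$, the mean commutators $\Omega$ and the susceptibilities $K$ are the real matrices defined by
\begin{equation}
\langle\delta X_a\,\delta X_b\rangle=C_{ab}+i\Omega_{ab},\qquad
K_{ab}=kT\,\frac{\partial\langle X_a\rangle}{\partial\Phi_b}.
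\end{equation}

Consider now any $n$ real quantities $Q_a$ obtained together in one measurement, that is, from a positive operator-valued measure. Put
\begin{equation}
D_{ab}=\langle\delta Q_a\,\delta Q_b\rangle,\qquad
R_{ab}=kT\,\frac{\partial\langle Q_a\rangle}{\partial\Phi_b}.
\end{equation}
When the $Q_a$ are locally unbiased readings of the $\Phi_a$, one has $R_{ab}=kT\delta_{ab}$, and we write $D_{ab}=\langle\delta\Phi_a\,\delta\Phi_b\rangle$. By Naimark's theorem \cite{Hol} the $\delta Q_a$ can be represented by commuting self-adjoint operators on a larger Hilbert space. We denote by $Y_a$ the matrix $\langle m|\delta Q_a|l\rangle$.

For two matrices $A,B$ and a function $f$ on $(-1,1)$ let
\begin{equation}
(A,B)_f=\sum_{m,l}\frac{p_m+p_l}{2}\,f(\tau_{ml})\,A_{ml}^*B_{ml},\qquad
\tau_{ml}=\frac{p_m-p_l}{p_m+p_l}.
\end{equation}
We shall need the functions
\begin{equation}
\ell(\tau)=\frac{\tau}{\artanh\tau}\le1,\qquad f_s(\tau)=\frac{\ell(\tau)^2}{1+s\tau}\quad(-1\le s\le1),
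\end{equation}
with $\ell(0)=1$. Kubo's formula $\partial\rho_\theta/\partial\theta_b=\int_0^1\rho^x\,\delta X_b\,\rho^{1-x}dx$ then gives
\begin{equation}
K_{ab}=(\delta X_a,\delta X_b)_\ell,\qquad R_{ab}=(Y_a,\delta X_b)_\ell .
\label{kubo}
\end{equation}
In particular $K$, like $C$, is positive definite.

{\it Observation}: We assume throughout that $C$ and $D$ are finite. In a finite-dimensional state space nothing else is needed. In infinite dimension the sums (\ref{kubo}) converge absolutely, and we assume, as usual in linear response theory, that they give the derivatives.

For complex vectors $y,z$ put $Y=\sum y_aY_a$ and $Z=\sum z_a\delta X_a$. The operator $\mathcal N=\sum y_a\delta Q_a$ is normal, so that
\[
\sum_lp_l\|\mathcal N|l\rangle\|^2=\sum_mp_m\|\mathcal N^\dagger|m\rangle\|^2=y^\dagger Dy .
\]
By Bessel's inequality both $(Y,Y)_{1-\tau}=\sum p_l|Y_{ml}|^2$ and $(Y,Y)_{1+\tau}=\sum p_m|Y_{ml}|^2$ are at most $y^\dagger Dy$. So is their convex combination $(Y,Y)_{1+s\tau}$. The Schwarz inequality now yields
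\begin{equation}
|y^\dagger Rz|^2=|(Y,Z)_\ell|^2\le y^\dagger Dy\;(Z,Z)_{f_s}.
\label{schwarz}
\end{equation}
The inequalities we seek are trivial if $\det R=0$, so let $\det R\neq0$. Then (\ref{schwarz}) with $s=0$ shows that $D$ is invertible. The choice $y=D^{-1}Rz$ gives
\begin{equation}
z^\dagger Fz\le(Z,Z)_{f_s},\qquad F=R^{\sf T}D^{-1}R .
\label{cr}
\end{equation}
This is the inequality of \cite{Yam}, written for the states (\ref{state}). For $s=0$ it is the usual quantum Cram\'er--Rao bound, on which Refs.~\cite{GP,Ab,Cao,Ped,MS} rest.

Next we group the variables in pairs $j=1,\dots,\lfloor n/2\rfloor$ and put $Z_j=(\delta X_{2j-1}+i\,\delta X_{2j})/\sqrt2$. The relation $\int f\,d\nu_j=(Z_j,Z_j)_f$ defines a positive measure $\nu_j$ on $(-1,1)$, which we call the spectrum of the pair. Three of its moments are static quantities:
\begin{align}
c_j&=\int d\nu_j=\tfrac12(C_{2j-1,2j-1}+C_{2j,2j}),\nonumber\\
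\omega_j&=\int\tau\,d\nu_j=\tfrac12\langle[Z_j,Z_j^\dagger]\rangle=\Omega_{2j-1,2j},\label{moments}\\
\kappa_j&=\int\ell\,d\nu_j=\tfrac12(K_{2j-1,2j-1}+K_{2j,2j}).\nonumber
\end{align}
By changing the sign of $X_{2j}$ if necessary, we arrange that $\omega_j\ge0$. Since $F$ is real and symmetric, (\ref{cr}) becomes
\begin{equation}
\tfrac12(F_{2j-1,2j-1}+F_{2j,2j})\le J[\nu_j],\qquad J[\nu]=\inf_{|s|\le1}\int f_s\,d\nu .
\end{equation}
For odd $n$ one variable is unpaired, and (\ref{cr}) with $s=0$ gives $F_{nn}\le K_{nn}\le C_{nn}$. Hadamard's inequality $\det F\le\prod_aF_{aa}$ and the inequality of the arithmetic and geometric means lead to
\begin{equation}
\frac{(\det R)^2}{\det D}=\det F\le K_*\prod_jJ[\nu_j]^2 ,
\label{master}
\end{equation}
where $K_*=1$ for even $n$ and $K_*=K_{nn}$ for odd $n$.

{\it Observation}: Under a real invertible substitution $X\to LX$, each of the matrices $C,\Omega,K,F$ is multiplied by $L$ on the left and by $L^{\sf T}$ on the right. Hence $\det F/\det C$ and $\det F/\det K$ do not change, and the pairs may be formed from any linear combinations of the original variables.

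The spectra of an interacting system are seldom known. To make use of (\ref{master}) one therefore has
\begin{itemize}
\item to bound $J[\nu]$ by means of the moments (\ref{moments}) alone;
\item to find the systems and measurements which come closest to that bound;
\item to choose the pairs suitably.
\end{itemize}
The first two tasks occupy Section III, and the third is done in Section IV.

\section{EVALUATION OF THE SPECTRAL SUMS}

In this section we consider one pair and omit the index $j$.

\subsection{The case of given correlations and commutators}

Let $s_0=\sqrt{2/3}$. We shall prove that $f_{s_0}$ is concave on $(-1,1)$.

Integration of the series for $2\artanh\tau/(1-\tau^2)$ gives
\begin{equation}
\frac1{\ell(\tau)^2}=\sum_{m\ge0}a_m\tau^{2m},\qquad
a_m=\frac1{m+1}\sum_{l=0}^m\frac1{2l+1}=\int_0^1 2x^{2m+1}\artanh x\,dx .
\end{equation}
The last equality follows on integrating by parts with the primitive $(x^{2m+2}-1)/(m+1)$. Thus $a_0=1$, $a_1=2/3$, and $a_m^2\le a_{m-1}a_{m+1}$ by the Schwarz inequality.

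Kaluza's theorem \cite{Kal} states the following. If $a_0=1$, $a_m>0$ and $a_m^2\le a_{m-1}a_{m+1}$ for all $m\ge1$, then every coefficient of $1/\sum a_mx^m$ after the constant term is non-positive. Therefore
\begin{equation}
\ell(\tau)^2=1-\tfrac23\tau^2-\sum_{m\ge2}e_m\tau^{2m},\qquad e_m\ge0 .
\label{series}
\end{equation}
The series converges for $|\tau|<1$, because $\tau^{-1}\artanh\tau$ is analytic and has no zeros in the unit disc. Since $1-\frac23\tau^2=(1-s_0\tau)(1+s_0\tau)$, we get
\begin{equation}
f_{s_0}(\tau)=1-s_0\tau-\sum_{m\ge2}e_m\frac{\tau^{2m}}{1+s_0\tau}.
\end{equation}
The function $x^2/y$ is jointly convex for $y>0$ and increases with $x\ge0$. Taking the convex function $x=|\tau|^m$ and the affine function $y=1+s_0\tau$, we see that each term of the sum is convex. Hence $f_{s_0}$ is concave.

Jensen's inequality for the probability measure $\nu/c$ now gives
\begin{equation}
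J[\nu]\le\frac{c}{\Lambda(\omega/c)},\qquad
\Lambda(t)=\Big(1+\sqrt{\tfrac23}\;t\Big)\Big(\frac{\artanh t}{t}\Big)^2 .
\label{JA}
\end{equation}

\subsection{The case when the susceptibilities are also given}

Here we use the variable $u=\artanh\tau$ and the functions
\begin{equation}
g(u)=u\coth u=\frac1{\ell(\tau)},\qquad \varphi(u)=g-u=\frac{2u}{e^{2u}-1},\qquad h(u)=g+\tfrac23u .
\end{equation}
The function $g$ is strictly convex, $h$ is positive, and $\varphi$ decreases from $\infty$ to $0$, with $\varphi(0)=1$. In terms of the probability measure $dP=\ell\,d\nu/\kappa$,
\begin{equation}
\int g\,dP=\frac c\kappa,\qquad\int u\,dP=\frac\omega\kappa,\qquad
\int\varphi\,dP=r\equiv\frac{c-\omega}{\kappa},\qquad
\int f_{2/3}\,d\nu=\kappa\int\frac{dP}{h}.
\label{Pmom}
\end{equation}
The convexity of $g$ restricts the moments to the region
\begin{equation}
c\ge\kappa\,g(\omega/\kappa),\qquad\kappa>0,
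\label{region}
\end{equation}
with equality only when $\nu$ is concentrated at one point. This restriction is known \cite{Roe,Chen}.

Define a function $\psi$ on $(0,\infty)$ by
\begin{equation}
\psi(\varphi(u))=\frac1{h(u)}\quad(u\ge0),\qquad \psi(x)=\frac{1+2x}{3}\quad(x\ge1).
\end{equation}
We shall show that $\psi$ is concave and that $1/h(u)\le\psi(\varphi(u))$ for all real $u$.

\subsubsection{$u\ge0$}

Put $\xi=g'(u)=\coth u-u/\sinh^2u$, so that $0\le\xi<1$. The second derivative $g''=2(u\cosh u-\sinh u)/\sinh^3u$ satisfies
\begin{equation}
\tfrac23(1-\xi^2)\le g''\le\tfrac23 .
\label{gpp}
\end{equation}
The upper bound holds because $\sinh^3u-3(u\cosh u-\sinh u)$ vanishes at $0$ and has the derivative $3\sinh u\,(\sinh u\cosh u-u)\ge0$. The lower bound follows from
\begin{align}
\tfrac32\sinh^4u\,\big[g''-\tfrac23(1-\xi^2)\big]&=u\sinh u\cosh u+u^2-2\sinh^2u\nonumber\\
&=\sum_{m\ge3}\Big(\frac m2-1\Big)\frac{(2u)^{2m}}{(2m)!}\ \ge0 .
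\end{align}
By the upper bound, $h'=\xi+\frac23\ge(\frac32\xi+1)\,\xi'$. Integration from $u=0$ gives
\begin{equation}
h\ge1+\xi+\tfrac34\xi^2 .
\label{hlow}
\end{equation}

The slope of $\psi$ at the point $\varphi(u)$ is $\sigma(u)=(\xi+\frac23)/[(1-\xi)h^2]$. At $u=0$ it equals $\frac23$, the slope of the linear branch. The lower bound in (\ref{gpp}) gives
\begin{equation}
\frac{\sigma'}{\sigma}=\frac{\frac53\,g''}{(\xi+\frac23)(1-\xi)}-\frac{2(\xi+\frac23)}{h}
\ \ge\ \frac{2\,\big[5(1+\xi)h-(3\xi+2)^2\big]}{9\,(\xi+\frac23)\,h}.
\end{equation}
By (\ref{hlow}) the square bracket is at least $\frac14(4-8\xi-\xi^2+15\xi^3)$. This is non-negative, since
\[
2+2+15\xi^3\ge3\cdot60^{1/3}\,\xi\ge9\xi\ge8\xi+\xi^2 .
\]
So the slope grows as the argument $\varphi(u)$ decreases, and $\psi$ is concave on $(0,\infty)$.

\subsubsection{$u<0$}

Multiplying (\ref{series}) by $g^2$ we find $g^2-\frac23u^2\ge1$. Now $\varphi(u)>1$, and so
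\begin{equation}
9\,h\,\psi(\varphi)=(3g+2u)(1+2g-2u)=3g+2|u|(g-1)+6\big(g^2-\tfrac23u^2\big)\ge9 .
\end{equation}
This proves $1/h\le\psi(\varphi)$ also for negative $u$.

With both properties established, (\ref{Pmom}) and Jensen's inequality give $J[\nu]\le\kappa\,\psi(r)$. We use this for $r<1$. For $r\ge1$ we use $J[\nu]\le\int\ell^2d\nu\le\kappa$. The two cases combine into
\begin{equation}
J[\nu]\le\frac\kappa{\Gamma(r)},\qquad\Gamma(r)=v\coth v+\tfrac23v,\qquad
\frac{2v}{e^{2v}-1}=\min(r,1).
\label{JB}
\end{equation}
The last equation defines $v\ge0$. For $r\ge1$ one has $v=0$ and $\Gamma=1$.

\subsection{The case of independent modes}

Let $\nu$ have weights $w_\alpha>0$ at finitely many distinct points $\tau_\alpha=\tanh u_\alpha$. We construct a system with this spectrum, and a measurement for which (\ref{master}) is an equality.

To a point $\tau_\alpha\ne0$ we associate an oscillator in the thermal state proportional to $\exp(-2|u_\alpha|A_\alpha^\dagger A_\alpha)$. We put $b_\alpha=\sqrt{2|\tau_\alpha|}\,A_\alpha$ if $\tau_\alpha>0$, and $b_\alpha=\sqrt{2|\tau_\alpha|}\,A_\alpha^\dagger$ if $\tau_\alpha<0$. To the point $\tau_\alpha=0$ we associate two unpolarized spins and put $b_\alpha=(\sigma_z'+i\sigma_z'')/\sqrt2$. For each of these independent modes
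\begin{equation}
\langle b_\alpha\rangle=\langle b_\alpha^2\rangle=0,\qquad
\tfrac12\langle b_\alpha b_\alpha^\dagger+b_\alpha^\dagger b_\alpha\rangle=1,\qquad
[b_\alpha,b_\alpha^\dagger]=2\tau_\alpha ,
\label{modes}
\end{equation}
and $b_\alpha$ connects only levels with $\tau_{ml}=\tau_\alpha$. Hence the pair defined by $(X_1+iX_2)/\sqrt2=\sum_\alpha\sqrt{w_\alpha}\,b_\alpha$ has the spectrum $\nu$. In the state (\ref{state}) the oscillators are displaced and the spins are polarized. To first order in $\theta$,
\begin{equation}
\langle b_\alpha\rangle_\theta=\sqrt{w_\alpha}\,\ell(\tau_\alpha)\,(\theta_1+i\theta_2)/\sqrt2 .
\label{shift}
\end{equation}
It follows that $C=c\,\mathbf 1$ and $K=\kappa\,\mathbf 1$.

Let $s\in[-1,1]$ minimize $\int f_s\,d\nu$, write $J=J[\nu]$, and put
\begin{equation}
y_\alpha=\frac{\sqrt{w_\alpha}\,\ell(\tau_\alpha)}{J\,(1+s\tau_\alpha)},\qquad
q=\sum_\alpha y_\alpha^2\tau_\alpha=-\frac1{J^2}\,\frac{d}{ds}\int f_s\,d\nu .
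\end{equation}
At an interior minimum $q=0$, and at a minimum with $s=\pm1$ one has $\pm q\ge0$. In every case $sq=|q|$.

As in the scheme of Arthurs and Kelly \cite{AK}, let the apparatus contain one more oscillator, in its ground state. Denote by $d$ its creation operator if $q\ge0$ and its annihilation operator if $q<0$. Define
\begin{equation}
(Q_1+iQ_2)/\sqrt2=\sum_\alpha y_\alpha b_\alpha+\sqrt{2|q|}\;d .
\end{equation}
The operators $Q_1,Q_2$ are linear in the coordinates, the momenta and the $\sigma_z$, and by (\ref{modes}) they commute. They can therefore be measured together. From (\ref{shift}) and (\ref{modes}),
\begin{equation}
R=\mathbf 1,\qquad D=\Big(\sum_\alpha y_\alpha^2+|q|\Big)\mathbf 1=\sum_\alpha y_\alpha^2(1+s\tau_\alpha)\,\mathbf 1=\frac{\mathbf 1}{J[\nu]} .
\label{attain}
\end{equation}
So (\ref{master}) is an equality for $n=2$. For larger $n$ we take one such system for each pair and, if $n$ is odd, one unpolarized spin with $X_n=Q_n=\sigma_z$. Equality persists, since all the matrices are block diagonal.

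Three particular spectra will be needed.

\subsubsection{One mode}

If the whole weight is at $t=\tanh u\ge0$, the minimum is reached at $s=1$ and
\begin{equation}
J=\frac{c\,\ell(t)^2}{1+t}=\frac{\kappa}{u\coth u+u}.
\label{one}
\end{equation}
This reproduces the single-frequency factor of \cite{Chen}, and the familiar bound for a displaced thermal oscillator \cite{Hol}.

\subsubsection{Two modes rotating in opposite senses}

Such modes are known to allow joint measurements without added noise \cite{TC}. Place the weights $\frac12(1\pm t/x)$ at the points $\pm x$, where $0<t<x<1$. Then $c=1$, $\omega=t$, $\kappa=\ell(x)$ and
\begin{equation}
\int f_s\,d\nu=\ell(x)^2\,\frac{1-st}{1-s^2x^2}.
\end{equation}
With $\lambda=\frac12\big(1+\sqrt{1-t^2/x^2}\big)$ one has $1-st-\lambda(1-s^2x^2)=(\sqrt{1-\lambda}-sx\sqrt\lambda)^2\ge0$. Hence $J\ge\lambda\,\ell(x)^2$. For small $t$ we choose $x^2=\sqrt{3/8}\;t$. Both $\lambda$ and $\ell(x)^2$ then equal $1-t/\sqrt6+O(t^2)$. Together with (\ref{JA}) this gives
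\begin{equation}
J=1-\sqrt{\tfrac23}\;t+O(t^2),\qquad \kappa=1-\frac{t}{2\sqrt6}+O(t^2).
\label{two}
\end{equation}

\subsubsection{One mode accompanied by modes of very high frequency}

Let $(c,\omega,\kappa)$ be any point of (\ref{region}) with $\omega\ge0$, and define $v$ by (\ref{JB}).

If $r<1$, then (\ref{region}) gives $\varphi(v)=r\ge\varphi(\omega/\kappa)$, so that $\omega\ge\kappa v$. We place the weight $\kappa g(v)$ at $\tanh v$ and the weight $\omega-\kappa v$ at $1-\varepsilon$. If $r\ge1$, we place the weight $\kappa$ at $0$ and the weights $\frac12(c-\kappa\pm\omega)$ at $\pm(1-\varepsilon)$.

In both cases the moments tend to $(c,\omega,\kappa)$ as $\varepsilon\to0$. Additional weights can only increase $J$, so (\ref{one}) implies
\begin{equation}
J\ge\frac{\kappa}{v\coth v+v}.
\label{three}
\end{equation}

\section{THERMODYNAMIC INEQUALITIES FOR NON-COMMUTING VARIABLES}

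\subsection{The general inequalities}

We first choose combinations of the $X_a$ for which $C=\mathbf 1$. A further orthogonal transformation brings the antisymmetric matrix $\Omega$ to $2\times2$ blocks. Then $c_j=1$, $\omega_j=t_j$ and $K_*\le1$, where $\pm it_j$ are the eigenvalues of $C^{-1}\Omega$ (apart from one zero when $n$ is odd). By (\ref{moments}), $0\le t_j<1$. We insert (\ref{JA}) in (\ref{master}) and return to the original variables.

It follows that {\it in every equilibrium state, any $n$ jointly measured quantities obey}
\begin{equation}
\det D\;\det C\ \ge\ (kT)^{2n}\left[\frac{\partial(\langle Q_1\rangle,\dots,\langle Q_n\rangle)}{\partial(\Phi_1,\dots,\Phi_n)}\right]^2\prod_j\Lambda(t_j)^2 .
\label{A}
\end{equation}
For locally unbiased readings of the $\Phi_a$ the Jacobian equals $1$, and this is (\ref{new}).

Next we choose any combinations for which $K=\mathbf 1$ and pair them in any way. In these variables let
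\begin{equation}
r_j=\tfrac12(C_{2j-1,2j-1}+C_{2j,2j})-|\Omega_{2j-1,2j}| .
\end{equation}
Inserting (\ref{JB}) in (\ref{master}) we find that, {\it with the same generality,}
\begin{equation}
\det D\;\det K\ \ge\ (kT)^{2n}\left[\frac{\partial(\langle Q_1\rangle,\dots,\langle Q_n\rangle)}{\partial(\Phi_1,\dots,\Phi_n)}\right]^2\prod_j\Gamma(r_j)^2 .
\label{B}
\end{equation}

For classical variables $R_{ab}=\langle\delta Q_a\,\delta X_b\rangle$ and all $t_j$ vanish. Then (\ref{A}) follows from the positivity of the joint correlation matrix of the $Q_a$ and the $X_a$, which is the principle used in \cite{DB}. If the products over $j$ are dropped, (\ref{A}) reduces to (\ref{old}) and (\ref{B}) to the determinant form of the bound of \cite{MS}. One has $\Lambda(t)>1$ for every $t>0$ and $\Gamma(r)>1$ for every $r<1$. The two factors grow without limit as $t\to1$ and $r\to0$, respectively.

\subsection{Their optimality}

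Suppose that (\ref{A}) remains true, for some $n\ge2$, with another function $\widetilde\Lambda$ in place of $\Lambda$. Apply it to the systems of Section III\,C, with identical pairs. Equations (\ref{two}) and (\ref{one}) force
\begin{equation}
\widetilde\Lambda(t)\le1+\sqrt{\tfrac23}\;t+O(t^2),\qquad
\widetilde\Lambda(t)\le\frac{1+t}{1+s_0t}\,\Lambda(t)<1.11\,\Lambda(t).
\end{equation}
Thus {\it the constant $\sqrt{2/3}$ is the best possible, and at no value of $t$ can $\Lambda$ be raised by as much as $11$ per cent.}

We now determine the best bound when all three moments are given. Let $J_{\max}(c,\omega,\kappa)$ be the supremum of $J[\nu]$ over all measures with these moments. We claim that measures with at most five points suffice.

Take any $\nu$. By Fatou's lemma, $\int f_s\,d\nu$ attains its finite minimum at some $s\in[-1,1]$. The derivative $\partial_sf_s$ at this $s$ is integrable. For $|s|<1$ it is bounded. For $s=1$ it is, by convexity in $s$, the increasing limit of difference quotients whose integrals are non-positive; the case $s=-1$ is symmetric.

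Richter's theorem \cite{Ric} states that for $m$ real functions, integrable with respect to a positive measure, there is a positive measure with at most $m$ points which gives the same $m$ integrals. We apply it to $1,\tau,\ell,f_s$ and $\partial_sf_s$. The new measure has the same moments as $\nu$. Its spectral sum is convex in $s$ and has the same value and derivative at the minimizing point, so it has the same $J$. This proves the claim.

From (\ref{master}) and (\ref{attain}) we conclude that
\begin{equation}
\frac{(\det R)^2}{\det D}\le K_*\prod_jJ_{\max}(c_j,\omega_j,\kappa_j)^2 ,
\label{exact}
\end{equation}
and that {\it this bound cannot be lowered for any values of the moments. It is approached by systems with at most five independent modes per pair.}

The function $J_{\max}$ is concave, because $J[\nu]$ is an infimum of linear functionals. Its domain is convex. By Section III\,C\,3 and the symmetry $\tau\to-\tau$, the domain is dense in (\ref{region}). It therefore contains the interior of (\ref{region}), and $J_{\max}$ is continuous there. So we may let $\varepsilon\to0$ in (\ref{three}), while on the boundary (\ref{one}) applies directly. With (\ref{JB}) this gives, for all admissible moments with $\omega\ge0$,
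\begin{equation}
v\coth v+\tfrac23v\ \le\ \frac{\kappa}{J_{\max}(c,\omega,\kappa)}\ \le\ v\coth v+v\ \le\ \tfrac65\,\Gamma(r).
\label{sandwich}
\end{equation}

These results place the earlier bounds as follows.
\begin{itemize}
\item For $c\ge\kappa+\omega$ one has $v=0$ and $J_{\max}=\kappa$. The susceptibility bound of \cite{MS} is optimal in this region and nowhere else.

\item On the boundary of (\ref{region}), the bound (\ref{exact}) reduces to the single-frequency factor of \cite{Chen}. Away from that boundary the factor cannot be kept for general measurements. Indeed, $\kappa/J_{\max}=1$ occurs for every value of $\omega/\kappa$.

\item No argument based only on the usual quantum Cram\'er--Rao bound can give the linear term of $\Lambda$. For one mode the sum with $s=0$ equals $c\,\ell(t)^2=c\,[1-O(t^2)]$.

\item The coefficient $\frac23$ in $\Gamma$ is not claimed to be the best, but there is little room above it. For the system (\ref{two}) one has $v=(1-\frac1{2\sqrt6})t+O(t^2)$ and $\kappa/J=1+\frac{3}{2\sqrt6}t+O(t^2)$. Hence the coefficient cannot exceed $3/(2\sqrt6-1)<0.77$.
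\end{itemize}

\subsection{The case of a magnetizable continuum}

Consider a body of volume $V$ whose magnetic moment $V\mathbf M$ is $\gamma$ times an angular momentum. The conjugate of the applied field $\mathbf H$ is $\mu_0V\mathbf M$, and $[M_x,M_y]=i\hbar\gamma M_z/V$. Let the state be symmetric about the $z$ axis, with transverse susceptibility $\chi_\perp=\partial\langle M_x\rangle/\partial H_x$. For the transverse pair,
\begin{equation}
t=\frac{\hbar\,|\gamma\langle M_z\rangle|}{2V\langle(\delta M_x)^2\rangle},\qquad
r=\frac{\mu_0V\langle(\delta M_x)^2\rangle}{kT\chi_\perp}\,(1-t).
\label{tr}
\end{equation}
Write $\Delta_\perp=[\langle(\delta H_x)^2\rangle\langle(\delta H_y)^2\rangle-\langle\delta H_x\,\delta H_y\rangle^2]^{1/2}$. Then (\ref{A}) and (\ref{B}) read
\begin{equation}
\Delta_\perp\,\langle(\delta M_x)^2\rangle\ge\Big(\frac{kT}{\mu_0V}\Big)^2\Lambda(t),\qquad
\Delta_\perp\ge\frac{kT}{\mu_0V\chi_\perp}\,\Gamma(r).
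\label{mag}
\end{equation}
When $\langle(\delta M_x)^2\rangle$ scales as $1/V$, both $t$ and $r$ are intensive. The corrections then survive in the thermodynamic limit.

As an example take $N$ spins $\frac12$ in a field along $z$, with arbitrary Ising couplings between their $z$ components. The transverse spectrum contains in general many frequencies. The state is diagonal in the $\sigma_z$ basis, so that $\langle(\delta M_x)^2\rangle=N(\hbar\gamma/2V)^2$. Hence $t$ is exactly the ratio of $|\langle M_z\rangle|$ to its saturation value, and
\begin{equation}
\Delta_\perp\ge\frac1N\Big(\frac{2kT}{\mu_0\hbar\gamma}\Big)^2\Lambda(t)
\end{equation}
for any couplings and any collective measurement. This exceeds the bound given by (\ref{old}) by a factor of about $1.70$ at half saturation, and of about $4.64$ at nine tenths of saturation.

Further instances of (\ref{A}) are listed in Table \ref{tab}. They use the relation $\langle[S,X_a]\rangle=0$ and the fact that the mean commutators of the components of $\mathbf M$ form a matrix of rank at most two.

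\subsection{The case of discrete systems}

Let the body be a sphere in an environment of permeability $\mu_2$, as in \cite{DB}. We model the environment as a linear medium without fluctuations of its own. A distant uniform field $\mathbf H_0$ produces in the empty spherical cavity the field $3\mu_2\mathbf H_0/(2\mu_2+\mu_0)$. The reaction of the environment on the moments of the sphere does not depend on $\mathbf H_0$, so it belongs to the unperturbed Hamiltonian.

The conjugate of $\mathbf H_0$ is therefore $3\mu_2\mu_0V\mathbf M/(2\mu_2+\mu_0)$. For the transverse components of $\mathbf H_0$, read from the sphere, (\ref{A}) gives
\begin{equation}
\Delta_\perp\,\langle(\delta M_x)^2\rangle\ge\Big(\frac{2\mu_2+\mu_0}{3\mu_2}\Big)^2\Big(\frac{kT}{\mu_0V}\Big)^2\Lambda(t),
\end{equation}
with $t$ still given by (\ref{tr}). The environment changes the thermal prefactor, while the quantum factor keeps its form.

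\section{SUMMARY AND CONCLUDING REMARKS}

\begin{enumerate}
\item The determinant inequalities between conjugate variables hold in the stronger form (\ref{A}), without a Gaussian approximation and for any spectrum and any measurement. The additional factor depends only on equal-time correlations and mean commutators. Its constant $\sqrt{2/3}$ is optimal.

\item The value of this constant comes from systems with two modes rotating in opposite senses. At equal correlations and small equal commutators, they allow a more precise reading of the fields than a single precessing mode.

\item If the susceptibilities are also known, the optimal bound in terms of the moments of the pairs is (\ref{exact}). It contains the bounds of \cite{MS} and the single-frequency factor of \cite{Chen} as extreme cases. The explicit inequality (\ref{B}) reproduces each factor $J_{\max}$ to within $6/5$.

\item In \cite{DB} the relations containing $k$ were presented as analogues of the Heisenberg relations containing $\hbar$. Here the two are connected. Robertson's uncertainty principle \cite{Rob}, in the form $C+i\Omega\ge0$, says that $t_j\le1$. Inequality (\ref{A}) shows that the thermodynamic uncertainty product, in units of $(kT)^{2n}$, must diverge as that limit is approached.

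\item Optimality refers to the class of all equilibrium systems, and a particular material may obey a stronger bound. We have not found a closed expression for $J_{\max}$ in the whole region (\ref{region}), nor the best coefficient in $\Gamma$, which lies between $2/3$ and $0.77$.
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|p{1.7in}|p{4.4in}|}
\hline
{\bf Parameters read jointly} & {\bf Inequality}\\ \hline
$H_x,H_y$ &
$\det D\,\det C^M\ge(kT/\mu_0V)^4\,\Lambda(t)^2$,\newline
$t^2=(\hbar\gamma/2V)^2\,\langle M_z\rangle^2/\det C^M$\\ \hline
$H_x,H_y,H_z$ &
$\det D\,\det C^M\ge(kT/\mu_0V)^6\,\Lambda(t)^2$,\newline
$t^2=(\hbar\gamma/2V)^2\,\langle\mathbf M\rangle^{\sf T}C^M\langle\mathbf M\rangle/\det C^M$\\ \hline
$T,H_x,H_y$\newline (axial symmetry) &
$\det D\;\langle(\delta S)^2\rangle\,\langle(\delta M_x)^2\rangle^2\ge(kT)^6(\mu_0V)^{-4}\,\Lambda(t)^2$,\newline
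with $t$ from (\ref{tr})\\ \hline
\end{tabular}
\caption{Inequalities for a magnetizable continuum. $D$ is the correlation matrix of the readings, and $C^M$ is the symmetrized correlation matrix of the corresponding components of $\mathbf M$.\label{tab}}
\end{table}

\end{document}
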